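\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\it #2.}\\}

\begin{document}

\title{Constrained BSDEs with jumps:\\ the general form of a time-consistent monetary expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
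\maketitle

\begin{abstract}
On a Wiener--Poisson space, we prove that a family of conditional operators on bounded random variables is monotone, cash additive, time consistent, continuous from below and free of arbitrage if and only if it is the minimal solution map of a constrained BSDE with jumps. The driver is unique, and we describe exactly which drivers occur. We assume neither convexity nor domination by a reference expectation. The semimartingale property and a quadratic lower bound on the driver are part of the conclusion. When the operators are strictly monotone and continuous, the constraint disappears and they form a $g$-expectation with a continuous driver of locally quadratic growth. For cash additive expectations, this answers the representation question of Coquet, Hu, M\'emin and Peng, and the result is new even in a Brownian filtration.
\end{abstract}

\noindent{\bf MSC Classification (2020):} 60H10, 60H30, 60G48, 91G70.

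\section{Introduction}

Viewed as a function of its terminal value, the solution of a backward stochastic differential equation (BSDE) is a nonlinear conditional expectation \cite{PP90,Pen97}. So is the minimal solution of a BSDE with a constraint. Constraints on the Brownian component $Z$ were studied by Cvitani\'c, Karatzas and Soner \cite{CKS98} and by Peng \cite{Pen99}, and constraints on the jump component $U$ by Kharroubi, Ma, Pham and Zhang \cite{KMPZ10}. Elie and Kharroubi \cite{EK14} gathered both in a single class. They also discovered that this class of scalar equations contains the multidimensional reflected BSDEs of optimal switching. Hamilton--Jacobi--Bellman equations were added to the list in \cite{KP15}. Our purpose is to determine how far this list can extend.

Consider for example an agent who pays $c_{i,j}>0$ to move from mode $i$ to mode $j$. Let $I$ be the process that jumps to mode $i$ at each atom with mark $i$ of a Poisson measure $\mu$. According to \cite{EK14}, the value of the switching problem is given by the minimal solution of
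\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T g(s,Z_s,U_s)\,ds+K_T-K_t-\int_t^T\langle Z_s,dW_s\rangle-\int_t^T\!\!\int_\Ic U_s(i)\,\mu(ds,di),
\end{equation}
with $K$ nondecreasing. Here $\xi$ is the total reward collected along $I$. The driver $g(t,z,u)$ equals $0$ if $u_i\le c_{I_{t-},i}$ for all $i\neq I_{t-}$, and $+\infty$ otherwise, so that its finiteness is the constraint. Similarly, the driver equal to $0$ for $z\in\mathbb Z^d$ and to $+\infty$ elsewhere describes superhedging with indivisible lots. In both cases the maps $\Ec_t:\xi\mapsto Y_t$ are monotone, commute with the addition of amounts known at time $t$, and have the tower property.

Coquet, Hu, M\'emin and Peng \cite{CHMP02} asked whether, conversely, every sufficiently regular expectation with the tower property comes from a BSDE. They proved this for cash additive expectations which are \emph{dominated}, meaning that $\Ec_0(\xi+\eta)-\Ec_0(\xi)$ is bounded by the solution of a fixed Lipschitz BSDE with terminal value $\eta$. Variants of this hypothesis underlie the extensions to jumps \cite{Roy06}, to general filtrations \cite{Coh12}, and to quadratic or locally Lipschitz drivers \cite{HMPY08,Zhe24}; the last paper also considers an absolute continuity hypothesis. Domination excludes both examples above. The other known route is \emph{convexity}, under which Delbaen, Peng and Rosazza Gianin \cite{DPR10} identify the penalty term in the dual formula; see \cite{TW12} for jumps. In the opposite direction, minimal solutions for lower semicontinuous drivers are constructed in \cite{DHK13,HKM14}, in a Brownian filtration and under a linear lower bound. To our knowledge, no representation was available without structural hypotheses of this kind.

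We remove them, with the following results.
\begin{itemize}
\item The minimal solution maps of \eqref{bsde} are \emph{exactly} the monotone, cash additive, time-consistent expectations which are continuous from below and free of arbitrage (Theorem \ref{main}). The correspondence between expectations and drivers is an order-preserving bijection. Absence of arbitrage is automatic as soon as $\Ec_0(\xi)>0$ for every nonzero $\xi\ge0$.
\item A strictly monotone, cash additive, time-consistent expectation which satisfies the bounded convergence theorem is a $g$-expectation: the driver is finite and continuous, $K=0$, and the bounded solution is unique (Theorem \ref{cont}). Quadratic growth, which in the convex case is the known limit of well-posedness \cite{DHB11}, is one of the conclusions.
\item In any filtration, the supermartingales of such expectations are semimartingales (Proposition \ref{semi}).
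\end{itemize}

Duality is not available here, and we work with a single operation: follow one supermartingale on a predictable set and another one on its complement. This is a primal counterpart of the m-stability of \cite{Del06}. It suffices for a no-arbitrage proof of the semimartingale property in the spirit of \cite{DS94,KPl11,BSV11}, although positions can be neither scaled nor averaged. It also makes the set of local characteristics of supermartingales decomposable, in the sense of Hiai and Umegaki \cite{HU77}. The driver is the lower boundary of the associated random set.

Cash additivity means that the driver does not depend on $Y$. The equations of \cite{EK14} which do depend on $Y$ are therefore outside our classification. Remark \ref{examples} shows that this hypothesis cannot simply be deleted.

Section 2 constructs minimal solutions for the relevant class of drivers. Section 3 contains the two representation theorems. The technical results used along the way are proved in Section 4.

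\paragraph{Notations.} We fix $T>0$, a $d$-dimensional Brownian motion $W$, and an independent Poisson measure $\mu$ on $\R_+\times\Ic$, where $\Ic=\{1,\dots,m\}$ and the mark $i$ has intensity $\lambda_i>0$. The Brownian case $m=0$ is allowed. We denote by $(\Gc_t)$ their augmented filtration, and set $L^\infty_t:=L^\infty(\Gc_t)$. The words \emph{a.e.}, \emph{negligible} and \emph{in measure} refer to $d\Pb\otimes dt$. For any $i$, a predictable set is negligible if and only if it a.s.\ contains no atom of $\mu$ with mark $i$. Unless otherwise stated, stopping times are bounded by $T$. We write $X^\tau$ for a stopped process, $H\cdot X$ for a stochastic integral, and \emph{ucp} for uniform convergence in probability. Nondecreasing processes are c\`adl\`ag and adapted, and \emph{bounded} means bounded by a constant. The \emph{drawdown} of $X$ is $\sup_{s\le t}(X_s-X_t)$.

A \emph{triplet} is a predictable process $\theta=(Z,U,a)$ valued in $\R^d\times\R^m\times\R$, with $U$ bounded and $\int_0^T(|Z_t|^2+|a_t|)dt<\infty$ a.s. We set
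\[
J^\theta_t:=\int_0^t\langle Z_s,dW_s\rangle+\int_0^t\!\!\int_\Ic U_s(i)\,\mu(ds,di)-\int_0^t a_s\,ds .
\]
By martingale representation and Lebesgue decomposition, every semimartingale with bounded jumps can be written in a unique way as
\begin{equation}\label{dec}
X=X_0+J^\theta-S,
\end{equation}
where $\theta$ is a triplet and $S$ is a predictable process of finite variation, with $S_0=0$ and $dS$ singular with respect to $dt$. The positive and negative parts of $dS$ are carried by disjoint negligible predictable sets; see \cite[Proposition I.3.13]{JS03}.

\section{Constrained BSDEs with jumps and semicontinuous drivers}

\subsection{Formulation}

The data of the equation are:
\begin{itemize}
\item a terminal condition $\xi\in L^\infty_T$;
\item a driver $g:\Omega\times[0,T]\times\R^d\times\R^m\to(-\infty,+\infty]$, measurable with respect to the product of the predictable and Borel $\sigma$-algebras.
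\end{itemize}
Two drivers which agree outside a negligible set of $(\omega,t)$ are identified.

\begin{Definition}
(i) A solution is a quadruple $(Y,Z,U,K)$ satisfying \eqref{bsde}, where $Y$ is bounded, c\`adl\`ag and adapted, $(Z,U,g(\cdot,Z,U))$ is a triplet, and $K$ is nondecreasing with $K_0=0$. In particular, it obeys the constraint $g(t,Z_t,U_t)<\infty$ a.e. We call $Y$ a $g$-supersolution.

(ii) The solution is minimal if $Y\le\check Y$ for every $g$-supersolution $\check Y$ with $\check Y_T=\xi$.
\end{Definition}

The drivers which appear in our classification are the following ones.

\medskip
\noindent{\bf (H0)}
\begin{enumerate}[(i)]
\item $g(t,\cdot,\cdot)$ is lower semicontinuous, nondecreasing in each $u_i$, and $g(t,0,0)=0$.
\item For every $R>0$, there is a nonincreasing sequence of $[0,\infty]$-valued predictable processes $\phi^n$ such that
\[
g(t,z,u)\ge-\phi^n_t-n|z|^2\qquad\text{for all } z\in\R^d,\ |u|\le R,
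\]
and, almost surely, $\int_0^T\phi^n_t\,dt<\infty$ for $n$ large enough.
\item Every $g$-supersolution with $Y_T\ge0$ is nonnegative.
\end{enumerate}
Given $R$, we localize with the stopping times
\begin{equation}\label{taun}
\tau_n:=\inf\Big\{t:\ \int_0^t\phi^n_s\,ds>n\Big\}\wedge T .
\end{equation}
They satisfy $\int_0^{\tau_n}\phi^n_s\,ds\le n$, and a.s.\ $\tau_n=T$ for $n$ large enough.

\begin{Remark}
A driver $f$ and constraint functions $h_i$ as in \cite{EK14}, when they do not depend on $Y$, correspond to $g=f$ on $\{\min_i h_i\ge0\}$ and $g=+\infty$ elsewhere. Since $\mu$ is not compensated in \eqref{bsde}, monotonicity in $u$ is the weak form of the comparison condition of \cite{Roy06}.
\end{Remark}

\begin{Remark}
Parts (ii) and (iii) of {\bf (H0)} hold whenever, for some constant $k$,
\begin{equation}\label{lin}
g(t,z,u)\ge-k|z|-k\textstyle\sum_i\lambda_iu_i^- .
\end{equation}
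To obtain (iii), let $\Gamma\ge0$ be the Girsanov density which, from time $t$ on, gives $W$ the drift $-k\one_{Z\ne0}Z/|Z|$ and the mark $i$ the intensity $k\lambda_i\one_{U(i)<0}$. Then $\Gamma Y$ is a supermartingale on $[t,T]$, so that $Y_t\ge0$. Both examples of the introduction satisfy \eqref{lin}.
\end{Remark}

\begin{Lemma}\label{basic}
Let $g$ and $g'$ satisfy {\bf (H0)}(i)-(ii).
\begin{enumerate}[(i)]
\item A bounded process $Y$ is a $g$-supersolution if and only if it is a semimartingale and, in its decomposition \eqref{dec}, $a\ge g(\cdot,Z,U)$ a.e.\ and $S$ is nondecreasing. There is then a unique solution $(Y,Z,U,K)$ with $K$ predictable.
\item Supersolutions are stable under stopping, addition of constants, subtraction of nondecreasing processes, pasting $(Y,Y')\mapsto\one_D\cdot Y+\one_{D^c}\cdot Y'$ along a predictable set $D$, and minima, whenever the result is bounded.
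\item Every $g'$-supersolution is a $g$-supersolution if and only if $g\le g'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $Y$ is as stated, $g(\cdot,Z,U)$ lies between $-\phi^n-n|Z|^2$ and $a$. It is therefore a.s.\ integrable, and we take $K=\int(a-g(\cdot,Z,U))dt+S$. Conversely, let $(Y,\check Z,\check U,K)$ be a solution. By \eqref{dec}, $K=\int\!\int V\,d\mu+K'$ with $V$ and $K'$ predictable. The first term collects the jumps of $K$ at the atoms of $\mu$, so $V\ge0$ and $K'$ is nondecreasing. Hence $Z=\check Z$, $U=\check U-V$, $a\ge g(\cdot,\check Z,\check U)\ge g(\cdot,Z,U)$, and $S$ is the singular part of $K'$. Uniqueness follows from that of \eqref{dec}.

(ii) The first four properties follow from the definition and $g(t,0,0)=0$. By the Meyer--Tanaka formula, $Y\wedge Y'$ is obtained from the pasting along $D=\{Y_-\le Y'_-\}$ by adding a constant and subtracting a nondecreasing process.

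(iii) Sufficiency follows from (i). Suppose that $g\le g'$ fails. By measurable selection, there is a bounded triplet $\theta$, vanishing outside a non-negligible predictable set $D$, such that $a=g'(\cdot,Z,U)<g(\cdot,Z,U)$ on $D$. Stopped on leaving a large interval, $J^\theta$ is a $g'$-supersolution and, by (i), not a $g$-supersolution.
\end{proof}

\subsection{Existence and monotone approximation}

The construction rests on a monotonic limit theorem for drivers of this generality, which is Proposition \ref{limit} below.

\begin{Theorem}\label{exist}
Under {\bf (H0)}, the following holds.
\begin{enumerate}[(i)]
\item For every $\xi\in L^\infty_T$, there is a unique minimal solution with $K$ predictable. We denote its first component by $\Ec^g_t(\xi)$. It is nondecreasing in $\xi$ and in $g$.
\item If $g_k\uparrow g$ satisfy {\bf (H0)} and $\xi_k\uparrow\xi$ belong to $L^\infty_T$, then $\Ec^{g_k}_t(\xi_k)\uparrow\Ec^g_t(\xi)$ for all $t$.
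\end{enumerate}
\end{Theorem}

\begin{proof}
{\bf Step 1:} {\it Existence.}
Let $b=\|\xi\|_\infty$. The process equal to $b$ on $[0,T)$ and to $\xi$ at $T$ is a supersolution. By {\bf (H0)}(iii), all supersolutions ending at $\xi$ are bounded from below by $-b$. Since we may take minima, there is a nonincreasing sequence of such supersolutions, bounded by $b$, which minimizes $\Eb\int_0^TY_t\,dt$. Proposition \ref{limit} then gives a minimizer $Y$. If $\check Y$ is another supersolution ending at $\xi$, comparison with $Y\wedge\check Y$ gives $Y\le\check Y$ a.e., hence everywhere by right continuity. Uniqueness and monotonicity follow from Lemma \ref{basic}, because lowering the terminal value of a supersolution gives a supersolution.

\medskip
\noindent{\bf Step 2:} {\it Monotone approximation.}
The processes $Y^k=\Ec^{g_k}(\xi_k)$ increase to some $Y\le\Ec^g(\xi)$, and $Y^k$ is a $g_l$-supersolution for $k\ge l$. By Proposition \ref{limit}, the process $Y_+\le Y$ of right limits is a $g_l$-supersolution for every $l$, and it ends at $\xi$. By Lemma \ref{basic}(i), it is a $g$-supersolution. Hence $\Ec^g(\xi)\le Y_+\le Y$.
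\end{proof}

\begin{Remark}
Under \eqref{lin}, part (ii) applies to the Lipschitz drivers
\[
g_n(t,z,u)=\inf_{z',u'}\Big\{g(t,z',u')+n|z-z'|+n\textstyle\sum_i\lambda_i(u_i-u'_i)^+\Big\},\qquad n\ge k,
\]
whose minimal solutions have $K=0$ by the comparison theorem of \cite{QS13}. In the switching example, this is the penalization used in \cite{EK14}.
\end{Remark}

\section{Connection with time-consistent expectations}

\subsection{Monetary expectations}

Let $\Ec=(\Ec_t)_{0\le t\le T}$ be a family of maps $\Ec_t:L^\infty_T\to L^\infty_t$. We consider the following axioms.

\medskip
\noindent{\bf (H1)}
\begin{enumerate}[(i)]
\item \emph{Monotonicity:} $\Ec_t(\xi)\le\Ec_t(\xi')$ if $\xi\le\xi'$.
\item \emph{Cash additivity:} $\Ec_t(0)=0$, and $\Ec_t(\xi+\eta)=\Ec_t(\xi)+\eta$ for $\eta\in L^\infty_t$.
\item \emph{Time consistency:} $\Ec_s\circ\Ec_t=\Ec_s$ for $s\le t$.
\item \emph{Continuity from below:} $\Ec_t(\xi_k)\uparrow\Ec_t(\xi)$ if $\xi_k\uparrow\xi$ a.s.
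\end{enumerate}
Two consequences will be used throughout. The first is \emph{locality}: if $\xi\le\xi'$ on $A\in\Gc_t$, then $\Ec_t(\xi)\le\Ec_t(\xi')$ on $A$. Indeed, $\xi\le\xi'+c\one_{A^c}$ for some constant $c$. The second is the \emph{Fatou property}: if $\xi_k\to\xi$ boundedly in probability, and if $\Ec_t(\xi_k)\le\eta_k$ with $\eta_k\to\eta$ in probability, then $\Ec_t(\xi)\le\eta$. To see this, pass to an a.s.\ convergent subsequence and apply (iv) to $\inf_{l\ge k}\xi_l$.

An \emph{$\Ec$-supermartingale} is a bounded c\`adl\`ag adapted process such that $\Ec_s(Y_t)\le Y_s$ for $s\le t$. Submartingales are defined by the reverse inequality. A \emph{gain} on a partition $0=t_0<\dots<t_p=T$ is a sequence $X_{t_k}\in L^\infty_{t_k}$ with $X_0=0$ and $\Ec_{t_k}(X_{t_{k+1}})\le X_{t_k}$. It is a \emph{$c$-gain} if its increments and its drawdown are at most $c$. Absence of arbitrage means the following.

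\medskip
\noindent{\bf (H2)}
\begin{enumerate}[(i)]
\item For every $c>0$, the terminal values of all $c$-gains, on all partitions, are bounded in probability.
\item Every predictable nondecreasing $\Ec$-supermartingale is constant.
\end{enumerate}

\begin{Remark}\label{sens}
Under {\bf (H1)}, Assumption {\bf (H2)} holds as soon as
\[
\Ec_0(\xi)>0\qquad\text{for every }\xi\ge0\text{ with }\Pb(\xi>0)>0 .
\]
Part (ii) is then immediate, and part (i) is Proposition \ref{noarb}. This covers all strictly monotone expectations, as in \cite{CHMP02}, and all expectations with $\Ec_0\ge\Eb$, which corresponds to the setting of \cite{DPR10}. The weaker form {\bf (H2)} is needed for an equivalence, and to include the switching example.
\end{Remark}

\subsection{Corresponding constrained BSDE with jumps}

We can now state our main result.

\begin{Theorem}\label{main}
The map $g\mapsto\Ec^g$ is a bijection from the drivers satisfying {\bf (H0)} onto the families satisfying {\bf (H1)}-{\bf (H2)}. Moreover, the $\Ec^g$-supermartingales are exactly the $g$-supersolutions, and $\Ec^g\le\Ec^{g'}$ if and only if $g\le g'$.
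\end{Theorem}

\begin{proof}
In Steps 1 to 3, $g$ satisfies {\bf (H0)} and $\Ec:=\Ec^g$. In Steps 4 to 6, we start from a family $\Ec$ satisfying {\bf (H1)}-{\bf (H2)} and construct its driver.

\step{1}{$\Ec^g$ satisfies {\bf (H1)}}
Parts (i) and (iv) are contained in Theorem \ref{exist}, and $\Ec(0)=0$ by {\bf (H0)}(iii). Let $Y=\Ec(\xi)$ and $\eta\in L^\infty_t$. The process equal to a large constant on $[0,t)$ and to $Y+\eta$ on $[t,T]$ is a supersolution. Hence $\Ec_t(\xi+\eta)\le\Ec_t(\xi)+\eta$. The same inequality for the pair $(\xi+\eta,-\eta)$ gives (ii).

Let $s\le t$. Stopping $Y$ at $t$ shows that $\Ec_s(Y_t)\le Y_s$. On the other hand, $\Ec_t(Y_t)=Y_t$, so the process equal to $\Ec(Y_t)$ on $[0,t]$ and to $Y$ afterwards is a supersolution ending at $\xi$. This gives the reverse inequality, and (iii) follows.

\step{2}{Identification of the $\Ec^g$-supermartingales}
A supersolution is an $\Ec$-supermartingale, as one sees by stopping it at $t$. For the converse, consider a bounded adapted sequence with $\Ec_{t_k}(X_{t_{k+1}})\le X_{t_k}$, and define
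\begin{equation}\label{interp}
\bar X_t:=\Ec_t(X_{t_{k+1}})\quad\text{for }t_k\le t<t_{k+1},\qquad\bar X_T:=X_T .
\end{equation}
This is a concatenation of supersolutions with downward jumps in between, hence a supersolution. Apply this to the values of an $\Ec$-supermartingale $Y$ on the dyadic partitions. By time consistency, the resulting processes increase to some $\hat Y\le Y$. For each $t$, the right continuity of $Y$ and the Fatou property give $\hat Y_t\ge\Ec_t(Y_t)=Y_t$ a.s. By Proposition \ref{limit}, $Y=\hat Y_+$ is a supersolution.

If $\Ec^g\le\Ec^{g'}$, every $g'$-supersolution is therefore a $g$-supersolution, and $g\le g'$ by Lemma \ref{basic}(iii). Together with Theorem \ref{exist}(i), this proves the statement on the order, and injectivity.

\step{3}{$\Ec^g$ satisfies {\bf (H2)}}
A predictable nondecreasing supersolution has $Z=0$ and $U=0$. Since $g(t,0,0)=0$, it is also nonincreasing, which proves (ii).

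Let $X$ be a $c$-gain, and let $(\bar X,Z,U,K)$ be the solution associated with \eqref{interp}, with $K$ predictable. We have $|\bar X_t-X_{t_k}|\le c$ on $[t_k,t_{k+1})$. Thus $|U(i)|\le2c$, and $Q:=X^*-\bar X$ takes values in $[0,3c]$, where $X^*$ is the running maximum of $\bar X$. Take $\phi^n$ and $\tau_n$ for $R=2cm+1$. By It\^o's formula and convexity,
\[
\frac{d\,e^{2nQ_t}}{2n}\ \ge\ e^{2nQ_{t-}}\Big[dX^*_t+\big(g(t,Z_t,U_t)+n|Z_t|^2\big)dt+dK_t-\langle Z_t,dW_t\rangle-\int_\Ic U_t(i)\mu(dt,di)\Big].
\]
We localize, take expectations and use $X^*_0\le0$. This gives
\[
\Eb X^*_{\tau_n}\le C_n:=e^{6nc}\Big(1+n+2cT\textstyle\sum_i\lambda_i\Big).
\]
As $X^*\ge-c$, we obtain $\Pb(X_T>M)\le\Pb(\tau_n<T)+(C_n+c)/M$ for all $M>0$. The right-hand side does not depend on $X$, and (i) follows.

\step{4}{Construction of the driver}
Let now $\Ec$ satisfy {\bf (H1)}-{\bf (H2)}. Denote by $\Lc$ the set of c\`adl\`ag adapted processes $X$ with bounded jumps such that $X^\tau$ is an $\Ec$-supermartingale whenever it is bounded. By Proposition \ref{paste}, $\Lc$ consists of semimartingales and is stable under pasting. Let $\Dc$ be the set of triplets $\theta$ such that $J^\theta\in\Lc$. We claim that, for a semimartingale with decomposition \eqref{dec},
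\begin{equation}\label{char}
X\in\Lc\quad\Longleftrightarrow\quad\theta\in\Dc\ \text{ and }\ S\text{ is nondecreasing.}
\end{equation}
The implication from right to left is Proposition \ref{paste}(iii). Conversely, let $X\in\Lc$, and let $N^\pm$ be disjoint negligible predictable sets carrying the positive and negative parts of $dS$. Pasting $X$ with the zero process shows that
\[
J^\theta=\one_{(N^+\cup N^-)^c}\cdot X\in\Lc\qquad\text{and}\qquad\one_{N^-}\cdot X\in\Lc .
\]
The last process is the negative variation of $S$. It is predictable and nondecreasing, so it vanishes by {\bf (H2)}(ii) and localization. This proves \eqref{char}.

The predictable $\sigma$-algebra is countably generated up to negligible sets. Hence $\Dc$ contains a sequence $\theta^k=(Z^k,U^k,a^k)$ which is dense in $\Dc$ for convergence in measure. By Proposition \ref{paste}(iii), we may enlarge this sequence so that it contains $0$ and is stable under the addition of rational vectors of $\{0\}\times\R_-^m\times\R_+$. Define
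\[
\Gamma_t(\omega):=\overline{\{\theta^k_t(\omega),\ k\ge1\}},\qquad g(\omega,t,z,u):=\inf\{a:\ (z,u,a)\in\Gamma_t(\omega)\}\in[-\infty,+\infty].
\]
The closed set $\Gamma_t$ is the epigraph of $g(t,\cdot,\cdot)$. Thus $g$ is lower semicontinuous and nondecreasing in $u$. It is jointly measurable, because $g(t,z,u)\le a$ if and only if $\inf_k|(z,u,a)-\theta^k_t|=0$. We next show that, for any triplet,
\begin{equation}\label{epi}
\theta\in\Dc\quad\Longleftrightarrow\quad a\ge g(\cdot,Z,U)\ \text{ a.e.}
\end{equation}
An element of $\Dc$ is the a.e.\ limit of a sequence taken from $(\theta^k)$, so it lies in $\Gamma$ a.e. Conversely, suppose that $\theta\in\Gamma$ a.e. For $l\ge1$, let $D_k$ be the predictable set on which $k$ is the first index with $|\theta-\theta^k|<1/l$. Choose $k_l$ so that the complement of $D_1\cup\dots\cup D_{k_l}$ has measure at most $2^{-l}$. By pasting,
\[
\vartheta^l:=\textstyle\sum_{k\le k_l}\one_{D_k}\theta^k\in\Dc .
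\]
These triplets converge a.e.\ to $\theta$, and their components are dominated by $|Z|+1$, $|U|+1$ and $|a|+1$. Hence $J^{\vartheta^l}\to J^\theta$ ucp, with uniformly bounded jumps. Proposition \ref{paste}(i) gives $\theta\in\Dc$.

Finally, $g(t,0,0)\le0$ since $0\in\Gamma_t$. By \eqref{epi}, the process $-\int_0^\cdot\max(g(t,0,0),-1)\,dt$ is a predictable nondecreasing $\Ec$-supermartingale. By {\bf (H2)}(ii), $g(t,0,0)=0$ a.e.

\step{5}{Lower bound on the driver}
Fix $R>0$ and set
\[
\phi^n:=\sup_k\,\big(-a^k-n|Z^k|^2\big)^+\one_{|U^k|<R+1}.
\]
These processes are predictable and nonincreasing in $n$, and $g(t,z,u)\ge-\phi^n_t-n|z|^2$ for $|u|\le R$. Suppose that the event $\{\int_0^T\phi^n_t\,dt=\infty\text{ for all }n\}$ has probability $\alpha>0$.

Fix $n$. By monotone convergence, the maximum $\psi$ of sufficiently many terms in the definition of $\phi^n$ satisfies $\Pb(\int_0^T\psi_t\,dt\ge n)\ge\alpha/2$. We paste the maximizing triplets on $\{\psi>0\}$, and $0$ elsewhere. This gives $\theta\in\Dc$ with $|U|\le R+1$ and $-a=\psi+n|Z|^2$. Write $J^\theta=N+A$ with $A=-\int_0^\cdot a_t\,dt$, and stop when the nondecreasing process $A$ reaches $n$. After stopping, $\int_0^T|Z_t|^2dt\le1$, so that $\Eb\sup_t|N_t|\le c_0$ with $c_0$ independent of $n$.

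Stop again when $|N|$ exceeds $c_1:=4c_0/\alpha$. We obtain an $\Ec$-supermartingale starting from $0$, whose jumps and drawdown are at most $2(c_1+R+1)$. Its terminal value is at least $n-c_1$ with probability at least $\alpha/4$. As $n$ is arbitrary, this contradicts Proposition \ref{paste}(iv).

In particular, $g(t,\cdot,\cdot)>-\infty$ outside a negligible predictable set. After setting $g=0$ on such a set, chosen to contain $\{g(\cdot,0,0)\neq0\}$, we have {\bf (H0)}(i)-(ii).

\step{6}{Conclusion}
The $\Ec$-supermartingales are the bounded elements of $\Lc$. By \eqref{char}, \eqref{epi} and Lemma \ref{basic}(i), they are exactly the $g$-supersolutions. Every supersolution therefore satisfies $Y_t\ge\Ec_t(Y_T)$, which gives {\bf (H0)}(iii). By Proposition \ref{semi}(i), $\Ec(\xi)$ has a c\`adl\`ag version. This version is an $\Ec$-supermartingale, hence a supersolution, and the last inequality shows that it is minimal. Thus $\Ec=\Ec^g$.
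\end{proof}

\begin{Remark}\label{examples}
The following examples show the role of three of the axioms. We write $B$ for the first coordinate of $W$.

(i) The family $\Ec_t(\xi)=(\Eb[\xi^3|\Gc_t])^{1/3}$ is strictly monotone, time consistent and continuous, but not cash additive. If $\tau$ is the exit time of $B$ from $[-1,1]$, truncated at $T$, then $\Ec_t(B_\tau^{1/3})=B_{t\wedge\tau}^{1/3}$. This is not a semimartingale \cite[Chapter IV]{Pro04}, so it solves no BSDE.

(ii) Let $\Ec_t=\Eb[\cdot|\Gc_t]$ for $t>0$, and $\Ec_0(\xi)=\lim_{s\downarrow0}\operatorname{ess\,sup}\Eb[\xi|\Gc_s]$. This family satisfies {\bf (H1)}(i)-(iii) and $\Ec_0\ge\Eb$, but it is not continuous from below. For $\xi=\one_{B_T>0}$, we have $\Ec_0(\xi)=1$ while $\Ec_t(\xi)\to1/2$ as $t\downarrow0$.

(iii) Let $L$ be the local time of $B$ at $0$, and let $\Ec_t(\xi)$ be the essential supremum of $\xi-L_T+L_t$ conditionally on $\Gc_t$. Then {\bf (H1)} holds, and so does {\bf (H2)}(i) by Proposition \ref{noarb}. However, $\Ec_t(L_T\wedge1)=L_t\wedge1$ is increasing and singular. It is not a supersolution for any driver.
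\end{Remark}

\subsection{Expectations without constraint}

We now return to the question of \cite{CHMP02}. The continuity assumed below is implied by the domination hypothesis of that paper.

\begin{Theorem}\label{cont}
Let $\Ec$ satisfy {\bf (H1)}(i)-(iii). Assume that $\Ec_0(\xi)<\Ec_0(\xi')$ whenever $\xi\le\xi'$ and $\Pb(\xi<\xi')>0$, and that $\Ec_0$ is continuous along uniformly bounded a.s.\ convergent sequences. Then $\Ec=\Ec^g$ for a unique driver satisfying {\bf (H0)}, and the following holds.
\begin{enumerate}[(i)]
\item The driver is finite and continuous in $(z,u)$. For every $R$, there are processes $\phi^n$ as in {\bf (H0)}(ii) such that $|g(t,z,u)|\le\phi^n_t+n|z|^2$ for $|u|\le R$.
\item For every $\xi\in L^\infty_T$, equation \eqref{bsde} has a unique solution with $K=0$, and this solution satisfies $Y_t=\Ec_t(\xi)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $\xi_k\uparrow\xi$, the variables $\lim_k\Ec_t(\xi_k)\le\Ec_t(\xi)$ have the same image under $\Ec_0$, so they are equal. Hence {\bf (H1)}(iv) holds, and {\bf (H2)} follows from Remark \ref{sens}. The same applies to the family $\xi\mapsto-\Ec_t(-\xi)$. Let $g$ and $\tilde g$ be the two drivers given by Theorem \ref{main}, and set $\bar g(t,z,u):=-\tilde g(t,-z,-u)$.

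The function $\bar g$ is upper semicontinuous, with values in $[-\infty,\infty)$. The $\Ec$-submartingales are the bounded semimartingales for which $a\le\bar g(\cdot,Z,U)$ and $S$ is nonincreasing. For each $R$, we choose processes $\phi^n$ which serve for both $g$ and $\tilde g$. It suffices to prove that $g=\bar g$. Indeed, (i) then follows at once, and the solutions with $K=0$ are exactly the processes which are both super- and submartingales.

\step{1}{$\bar g\le g$}
Otherwise, measurable selection gives a bounded predictable pair $(Z,U)$, vanishing outside a non-negligible predictable set, on which $g(\cdot,Z,U)<\bar g(\cdot,Z,U)$ and both sides are bounded. Consider $J^\theta$ with $a=g(\cdot,Z,U)$ and with $a=\bar g(\cdot,Z,U)$, and stop both processes when one of them leaves a large interval. We obtain an $\Ec$-supermartingale $X$ and an $\Ec$-submartingale $X'$, with $X'_T\le X_T$ and $\Pb(X'_T<X_T)>0$. But $\Ec_0(X_T)\le0\le\Ec_0(X'_T)$, which contradicts strict monotonicity.

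It follows that $\Sigma_t:=\{(z,u):g(t,z,u)=\bar g(t,z,u)\}$ is closed, as the set where the lower semicontinuous function $g-\bar g$ is nonpositive. Moreover, each process $\Ec(\xi)$ solves \eqref{bsde} with $K=0$ and $(Z,U)\in\Sigma$ a.e.

\step{2}{If $\eta_k\to0$ boundedly in probability, then $\Ec(\eta_k)\to0$ ucp}
By monotonicity, symmetry and passage to subsequences, we may assume that $\eta_k\downarrow0$. For $\delta>0$, the events $B_k=\{\sup_t\Ec_t(\eta_k)>\delta\}$ decrease to some event $B$. Stopping the nonnegative process $\Ec(\eta_k)$ when it exceeds $\delta$ gives
\[
\Ec_0(\delta\one_B)\le\Ec_0(\delta\one_{B_k})\le\Ec_0(\eta_k)\longrightarrow0 .
\]
Hence $\Pb(B)=0$.

\step{3}{$\Sigma_t=\R^d\times\R^m$ a.e}
Fix $(z,u)$. Let $X$ be the process $J^{(z,u,0)}$, stopped at its exit time $\rho$ from a large interval. Take a uniform partition with mesh $h$, and let $\bar t$ be the first partition point strictly after $t<T$. Define
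\[
\Lambda_t:=\Ec_t(X_{\bar t})-X_t,\qquad\Lambda_T:=0 .
\]
These processes are bounded uniformly in $h$. We first show that $\Lambda\to0$ ucp as $h\to0$. Let $\sigma=\inf\{t:|\Lambda_t|>\delta\}\wedge T$ and $\eta=(X_{\bar\sigma}-X_\sigma)\one_{\sigma<T}$. Since $\bar\sigma-\sigma\le h$, we have $\Eb|\eta|\to0$. For rational $t$, locality and cash additivity give $\Ec_t(\eta)=\Ec_t(X_{\bar t})-X_\sigma$ on $\{\sigma\le t<\bar\sigma\}$. Letting $t\downarrow\sigma$, we get $\sup_t|\Ec_t(\eta)|\ge\delta$ on $\{\sigma<T\}$. By Step 2, $\Pb(\sigma<T)\to0$.

On each interval $(t_k,t_{k+1}]$, let $(Z^h,U^h)\in\Sigma$ be the integrands of $\Ec(X_{t_{k+1}})$. Set $(\hat Z,\hat U)=(Z^h,U^h)-(z,u)\one_{(0,\rho]}$. We have $|U^h|\le R$ for some $R$ independent of $h$. By the definition of $\Sigma$, it follows that $|g(\cdot,Z^h,U^h)|\le\phi^n+n|Z^h|^2$.

We apply It\^o's formula to $(\Ec(X_{t_{k+1}})-X)^2$ on each interval, noting that this process vanishes at $t_{k+1}$. Summing up to a stopping time $\tau$ gives
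\[
\int_0^\tau|\hat Z_t|^2dt+\int_0^\tau\!\!\int_\Ic\hat U_t(i)^2\mu(dt,di)\le\sup_t\Lambda_t^2-2\int_0^\tau\Lambda_{t-}\Big[\langle\hat Z_t,dW_t\rangle+\int_\Ic\hat U_t(i)\mu(dt,di)-g(t,Z^h_t,U^h_t)dt\Big].
\]
Take $\tau=\tau_n\wedge\sigma$, so that $|\Lambda_-|\le\delta$ on $(0,\tau]$, and assume $8n\delta\le1$. We localize, take expectations, and absorb the term $4n\delta\,\Eb\int_0^\tau|\hat Z_t|^2dt$ in the left-hand side. This yields
\[
\Eb\int_0^{\tau_n\wedge\sigma}\Big(|\hat Z_t|^2+\sum_i\lambda_i\hat U_t(i)^2\Big)dt\le2\,\Eb\sup_t\Lambda_t^2+C\delta,
\]
with $C$ independent of $h$ and $\delta$. Letting $h\to0$ and then $\delta\to0$, we see that $(Z^h,U^h)\to(z,u)$ in measure on $(0,\rho\wedge\tau_n]$. Since $\Sigma$ is closed, $(z,u)\in\Sigma_t$ a.e.\ on this interval. We let $n$ and the interval defining $\rho$ grow, and then let $(z,u)$ range over the rational points. The closedness of $\Sigma_t$ concludes the proof.
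\end{proof}

\section{Auxiliary results}

\subsection{A monotonic limit theorem for semicontinuous drivers}

The next result is a version of Peng's theorem \cite{Pen99}. Its proof combines the exponential change of variable used for quadratic BSDEs \cite{Kob00} with the truncation argument of Boccardo and Murat \cite{BM92}.

\begin{Proposition}\label{limit}
Let $g$ satisfy {\bf (H0)}(i)-(ii). Let $(Y^k)$ be a uniformly bounded monotone sequence of $g$-supersolutions, with pointwise limit $Y$. Then $Y$ a.s.\ has left and right limits. With the convention $Y_{T+}=Y_T$, the process $Y_+$ is a $g$-supersolution, and $Y_+\le Y$.
\end{Proposition}

\begin{proof}
Let $(Y^k,Z^k,U^k,K^k)$ be the associated solutions with $K^k$ predictable. Then $|U^k|\le R$ for some $R$. At the atoms of $\mu$ with mark $i$, we have $Y^k_-+U^k(i)=Y^k$. The predictable processes $Y^k_-+U^k(i)$ are therefore a.e.\ monotone in $k$, as are the $Y^k_-$. Hence $U^k$ converges a.e.\ to some $U$.

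Fix $n$ and stop all processes at the time $\tau_n$ of \eqref{taun}. Below, $c$ denotes constants which may depend on $n$ but not on $k$. Let $\Phi(y)=-e^{-2ny}$ and $V^k=\Phi(Y^k)$. It\^o's formula gives
\begin{equation}\label{transf}
dV^k_t=\langle\zeta^k_t,dW_t\rangle+\int_\Ic v^k_t(i)\,\mu(dt,di)-G^k_t\,dt-d\tilde K^k_t,
\end{equation}
where $\tilde K^k$ is predictable and nondecreasing, and
\begin{gather*}
\zeta^k=\Phi'(Y^k_-)Z^k,\qquad v^k(i)=\Phi(Y^k_-+U^k(i))-\Phi(Y^k_-),\\
G^k=\Phi'(Y^k_-)\big(g(\cdot,Z^k,U^k)+n|Z^k|^2\big)\ge-c\,\phi^n .
\end{gather*}
Thus the processes $V^k-c\int_0^{\cdot\wedge\tau_n}(1+\phi^n_t)dt$ are uniformly bounded supermartingales. Their Doob--Meyer decompositions $V^k_0+M^k-B^k$ satisfy $\Eb[(M^k_T)^2+B^k_T]\le c$. In particular, $(\zeta^k)$ is bounded in $L^2(d\Pb\otimes dt)$.

For $0<\eps\le1$, the convex function $\chi(x)=\eps\sqrt{\eps^2+x^2}$ satisfies $|\chi'|\le\eps$, and $\chi''\ge1/3$ on $[-\eps,\eps]$. We apply It\^o's formula to $\chi(V^k-V^l)$ and drop the nonnegative jump terms. This gives
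\[
\Eb\int_0^{\tau_n}\one_{|V^k_t-V^l_t|\le\eps}\,|\zeta^k_t-\zeta^l_t|^2\,dt\le c\,\eps .
\]
Since $(V^k)$ converges pointwise, $(\zeta^k)$ is Cauchy in measure. Hence $Z^k$ converges in measure to some $Z$, and we pass to an a.e.\ convergent subsequence. Define $\zeta$, $v$ and $G$ as above from $\lim_kY^k_-$, $Z$ and $U$. Then $v^k\to v$ a.e., $\zeta^k\to\zeta$ weakly in $L^2$, and $\liminf_kG^k\ge G$ a.e.\ by lower semicontinuity.

By Mazur's lemma and Doob's inequality, there are convex combinations of the tails of $(\zeta^k)$ whose stochastic integrals converge uniformly, a.s., to that of $\zeta$. We take the same combinations in \eqref{transf} and apply Fatou's lemma. Almost surely, $G$ is integrable and
\[
\Phi(Y)-\int_0^\cdot\langle\zeta_t,dW_t\rangle-\int_0^\cdot\!\!\int_\Ic v_t(i)\,\mu(dt,di)+\int_0^\cdot G_t\,dt
\]
is nonincreasing on $[0,\tau_n]$. Consequently, the stopped process $Y$ has left and right limits, and $Y_+\le Y$. Moreover, $\lim_kY^k_-$ agrees a.e.\ with the left limit of $Y_+$. So $\Phi(Y_+)$ satisfies \eqref{transf} with the data $(Y_+,Z,U)$ and an adapted nondecreasing process. It\^o's formula for $\Phi^{-1}$ then shows that
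\[
Y_+-\int_0^\cdot\langle Z_t,dW_t\rangle-\int_0^\cdot\!\!\int_\Ic U_t(i)\,\mu(dt,di)+\int_0^\cdot g(t,Z_t,U_t)\,dt
\]
is nonincreasing for the stopped processes. The limits $Z$ and $U$ are consistent as $n$ varies, and a.s.\ $\tau_n=T$ for large $n$. The result follows.
\end{proof}

\subsection{A sufficient condition for absence of arbitrage}

In convex settings, one passes to the limit in a sequence of approximate arbitrages by averaging them. Here we run them side by side and follow the one which starts first.

\begin{Proposition}\label{noarb}
Let $\Ec$ satisfy {\bf (H1)}. Assume that, for every event $B$ of positive probability, $\Ec_0(M\one_B)>0$ for some constant $M>0$. Then {\bf (H2)}(i) holds.
\end{Proposition}

\begin{proof}
Otherwise there are $c,\alpha>0$ and $c$-gains $X^j$ such that $\Pb(X^j_T\ge2^j(j+c))\ge\alpha$. For fixed $j$, let $\varrho_l$ be the first partition time at which $X^j\ge l(j+c)$, with $\varrho_l=\infty$ if there is none. The events $\{\varrho_l<\infty=\varrho_{l+1}\}$, $0\le l<2^j$, are disjoint. One of them, which we call $C_j$, has probability at most $2^{-j}$. For the corresponding $l$, set
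\[
\sigma_j=\varrho_l,\qquad B_j=\{\sigma_j<\infty\},\qquad\zeta_j=\big(X^j_{\varrho_{l+1}\wedge T}-X^j_{\varrho_l}\big)\one_{B_j}.
\]
Then $\Pb(B_j)\ge\alpha$, $\zeta_j\ge-c$, and $\zeta_j\ge j$ on $B_j\setminus C_j$. By locality and time consistency, $\Ec_t(\zeta_j)\le0$ on $\{\sigma_j=t\}$.

Let $M\le k\le k'$ and $\sigma=\min_{k\le j\le k'}\sigma_j$. Let $\zeta$ be equal to $\zeta_j$ for the first index $j$ which attains this minimum. By locality, $\Ec_t(\zeta)\le0$ on $\{\sigma=t\}$. Also $\zeta=0$ on $\{\sigma=\infty\}$. A backward induction on the finitely many values of $\sigma$ shows that $\Ec_t(\zeta)\le0$ on $\{\sigma\ge t\}$, and thus $\Ec_0(\zeta)\le0$. Therefore
\[
\Ec_0\Big(M\one_{B_k\cup\dots\cup B_{k'}}-(M+c)\one_{\bigcup_{j\ge k}C_j}\Big)\le0 .
\]
Let $k'\to\infty$ and use continuity from below. By monotonicity, we may then replace the first union by $B:=\limsup_jB_j$. Now let $k\to\infty$, using the Borel--Cantelli lemma and continuity from below again. We obtain $\Ec_0(M\one_B)\le0$ for every $M$, although $\Pb(B)\ge\alpha$. This is a contradiction.
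\end{proof}

\subsection{Path regularity and the semimartingale property}

The following result uses nothing about the filtration except the usual conditions. We rely on the Bichteler--Dellacherie theorem in the following form \cite[Chapter VIII]{DM82}. A c\`adl\`ag adapted process $Y$ is a semimartingale if the sums $\sum_kH_k(Y_{t_{k+1}}-Y_{t_k})$, over all partitions and all $\Gc_{t_k}$-measurable $H_k$ with $|H_k|\le1$, are bounded in probability.

\begin{Proposition}\label{semi}
Under {\bf (H1)} and {\bf (H2)}(i), the following holds.
\begin{enumerate}[(i)]
\item For every $\xi\in L^\infty_T$, the process $\Ec_t(\xi)$ has a c\`adl\`ag version.
\item Every $\Ec$-supermartingale is a semimartingale.
\end{enumerate}
\end{Proposition}

\begin{proof}
In both parts, $Y$ is the process under consideration and $|Y|\le b$. On a given partition, we write $\Delta_k=Y_{t_{k+1}}-Y_{t_k}$. By locality, the partial sums of $\sum_kH_k\Delta_k$ form a gain whenever the $H_k$ are $\Gc_{t_k}$-measurable with values in $\{0,1\}$.

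\step{1}{Proof of (i)}
Let $x<y$. Doob's upcrossing strategy for the interval $[x,y]$ yields a $4b$-gain. Its terminal value is at least $(y-x)\nu-2b$, where $\nu$ is the number of upcrossings on the partition. By {\bf (H2)}(i), the number of upcrossings along the rationals is a.s.\ finite. The right limits $Y_{t+}$ along the rationals therefore define a c\`adl\`ag adapted process.

Let $t<T$, and let $s_k\downarrow t$ be rational. We have
\[
\Ec_t(Y_{s_k})=Y_t\qquad\text{and}\qquad\Ec_t(\xi-Y_{s_k}+Y_{t+})=Y_{t+}.
\]
The Fatou property gives $Y_{t+}\le Y_t$ from the first identity, and $Y_t\le Y_{t+}$ from the second.

\step{2}{The upward drift is bounded in probability}
Let $Y$ be an $\Ec$-supermartingale. Set $d_k=\Eb[\Delta_k|\Gc_{t_k}]$ and $V_{t_k}=\sum_{l<k}d_l^+$. Let $\sigma\le\rho$ be stopping times with values in the partition, such that $V_\rho-V_\sigma\le v$ and $|Y_{t_k}-Y_\sigma|\le\delta$ for $\sigma\le t_k<\rho$. Writing $\sum'$ for the sum over these indices $k$, we have
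\begin{equation}\label{est}
\begin{aligned}
\Eb\textstyle\sum'|d_k|&=2\,\Eb[V_\rho-V_\sigma]-\Eb[Y_\rho-Y_\sigma]\le2(v+b),\\
\Eb\textstyle\sum'\Delta_k^2&=\Eb(Y_\rho-Y_\sigma)^2-2\,\Eb\textstyle\sum'(Y_{t_k}-Y_\sigma)d_k\le4b^2+4\delta(v+b).
\end{aligned}
\end{equation}
We claim that $V_T$ is bounded in probability, uniformly over all partitions. If not, there is $\alpha>0$ such that every level is exceeded by $V_T$ with probability at least $\alpha$, for some partition.

Fix $M\ge1$ and $\delta=1/M$. Since $Y$ is c\`adl\`ag, the largest number $\nu$ of non-overlapping intervals $[s,t]$ with $|Y_t-Y_s|>\delta$ is a.s.\ finite. Choose an integer $\ell\ge1$ with $\Pb(\nu>\ell/2)\le\alpha/2$. Then choose a partition for which $\Pb(V_T\ge\ell(M+2b))\ge\alpha$.

Let $\sigma_j$ be the first partition time at which $V\ge j(M+2b)$. Let $\rho_j$ be the first one after $\sigma_j$ at which $V-V_{\sigma_j}\ge M$ or $|Y-Y_{\sigma_j}|>\delta$. Both are set to $T$ when undefined. The increments of $V$ are at most $2b$. Hence, on $\{V_T\ge\ell(M+2b)\}$, we have $\rho_j\le\sigma_{j+1}$ for all $j<\ell$, and $V_{\rho_j}-V_{\sigma_j}\ge M$ for all but at most $\nu$ of these indices. Averaging over $j$, we find a pair $(\sigma,\rho)=(\sigma_j,\rho_j)$ such that
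\[
\Pb(V_\rho-V_\sigma\ge M)\ge\alpha/4 .
\]
Take $H_k=\one_{\sigma\le t_k<\rho}\one_{d_k>0}$. The corresponding gain is the sum of a nondecreasing sequence ending at $V_\rho-V_\sigma$ and of the martingale $N=\sum H_k(\Delta_k-d_k)$. By \eqref{est} with $v=M+2b$, we have $\Eb N_T^2\le c_0:=4b^2+12b+4$.

Stop the gain when $|N|$ exceeds $c_1:=(8c_0/\alpha)^{1/2}$. By Doob's inequality, this happens with probability at most $\alpha/8$. We obtain a $(2c_1+8b)$-gain whose terminal value is at least $M-c_1$ with probability at least $\alpha/8$. Since $c_1$ does not depend on $M$, this contradicts {\bf (H2)}(i).

\step{3}{Proof of (ii)}
Take $\sigma=0$ and $\delta=2b$, and let $\rho$ be the first partition time at which $V\ge v$, or $T$ if there is none. By Step 2, $\Pb(\rho<T)$ is small for large $v$, uniformly over all partitions. For adapted $H_k$ with $|H_k|\le1$, we have
\[
\Eb\big|\textstyle\sum'H_k\Delta_k\big|\le\Eb\sum'|d_k|+\big(\Eb\sum'\Delta_k^2\big)^{1/2}.
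\]
By \eqref{est}, with $v+2b$ in place of $v$, the right-hand side is bounded in terms of $v$ and $b$ only. The Bichteler--Dellacherie theorem applies.
\end{proof}

\subsection{Pasting of local supermartingales}

Recall that $\Lc$ is the set of c\`adl\`ag adapted processes $X$ with bounded jumps such that $X^\tau$ is an $\Ec$-supermartingale whenever it is bounded.

\begin{Proposition}\label{paste}
Under {\bf (H1)} and {\bf (H2)}(i), the set $\Lc$ contains all $\Ec$-supermartingales and consists of semimartingales. Moreover:
\begin{enumerate}[(i)]
\item If $X^k\in\Lc$ have uniformly bounded jumps and converge ucp to $X$, then $X\in\Lc$.
\item If $X,X'\in\Lc$ and $D$ is predictable, then $\one_D\cdot X+\one_{D^c}\cdot X'\in\Lc$.
\item If $X\in\Lc$ and $K$ is nondecreasing with bounded jumps, then $X-K\in\Lc$.
\item For every $c>0$, the terminal values of the $\Ec$-supermartingales starting from $0$, with jumps and drawdown at most $c$, are bounded in probability.
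\end{enumerate}
\end{Proposition}

\begin{proof}
Call \emph{elementary} a finite union of sets $A\times(s,t]$ with $A\in\Gc_s$. Pasting two $\Ec$-supermartingales along an elementary set gives an $\Ec$-supermartingale. Indeed, on each interval of a suitable partition this follows from locality and cash additivity, and time consistency joins the intervals. In particular, $\Ec$-supermartingales can be stopped at stopping times with finitely many values. Approximation from above and the Fatou property extend this to all stopping times, so that $\Lc$ contains the $\Ec$-supermartingales. Its elements are semimartingales by localization and Proposition \ref{semi}.

(i) Let $c$ bound the jumps, and let $\tau$ be such that $|X^\tau|\le b$. Set $\sigma_k=\tau\wedge\inf\{t:|X^k_t|>b+1\}$. For large $k$, the processes $(X^k)^{\sigma_k}$ are $\Ec$-supermartingales bounded by $b+1+c$. They converge ucp to $X^\tau$, and the Fatou property concludes.

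(ii) For elementary $D$, stop $X$ and $X'$ when $|X|+|X'|$ exceeds $k$, and let $k\to\infty$ using (i). The sets $D$ for which the assertion holds form a monotone class, by (i) and the dominated convergence theorem for stochastic integrals. Since the elementary sets form an algebra which generates the predictable $\sigma$-algebra of $\Omega\times(0,T]$, the assertion holds for every predictable $D$.

(iii) For bounded processes, $\Ec_s(X_t-K_t)\le\Ec_s(X_t)-K_s\le X_s-K_s$. The general case follows by localization and (i).

(iv) Sample such a process on a partition, and truncate its increments from above at $c+1$. By monotonicity, the result is a gain. A sum of consecutive increments, $j$ of which were truncated, is at least $j(c+1)-(j+1)c\ge-c$. We thus have a $(c+1)$-gain. Since the process is c\`adl\`ag with jumps at most $c$, the probability that some increment is truncated tends to $0$ with the mesh. The assertion follows from {\bf (H2)}(i).
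\end{proof}

\end{document}
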